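# Morita theory and Tannaka duality beyond flat Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Kaoutit and Kowalzig proved that two flat commutative Hopf algebroids have equivalent symmetric monoidal categories of comodules if and only if a principal bibundle connects them. We extend this from affine to quasi-affine groupoids, and from equivalences to all cocontinuous tensor functors. To do so we prove Tannaka duality for the abelian category of quasi-coherent sheaves on stacks with quasi-affine diagonal, with no noetherian or tameness hypothesis. For quasi-compact algebraic stacks with quasi-compact separated diagonal we prove the converse. We also construct inequivalent algebraic stacks with affine stabilizers and equivalent tensor categories, and we remove flatness from the original theorem.

## 1. Introduction

### Known results

A *tensor functor* is a cocontinuous symmetric monoidal functor. For stacks $X$ and $T$, pullback gives a functor
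$$\omega_X(T):\operatorname{Hom}(T,X)\longrightarrow \operatorname{Fun}^{\otimes}(\operatorname{QCoh}X,\operatorname{QCoh}T)$$
to the category of tensor functors and monoidal natural transformations. Here $\operatorname{QCoh}$ always means the ordinary category of sheaves, not a derived category. The stack $X$ is *tensorial* if $\omega_X(T)$ is an equivalence for all affine $T$. By passage to limits, it is then an equivalence for all $T$.

El Kaoutit and Kowalzig [EK, Theorem A] proved that three conditions on a pair of flat commutative Hopf algebroids are equivalent: Morita equivalence, existence of a principal bibundle, and weak equivalence. This settled a conjecture of Hovey and Strickland [HS]. Geometrically, it says that a stack with affine diagonal and a faithfully flat affine atlas is determined by its tensor category.

The strongest related results known to me are the following.

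* **Affine diagonal.** Stefanich [St, Theorem 1.0.3(2)] proved that for such a stack, $\operatorname{Hom}(T,X)$ is the groupoid of all tensor functors. This removed the tameness hypothesis of Lurie [Lu1] and the resolution property used by Schäppi [Sc].
* **Schemes.** Quasi-compact quasi-separated schemes are tensorial, by Brandenburg and Chirvasitu [BC].
* **Noetherian test objects.** Hall and Rydh [HR] proved duality for noetherian algebraic $X$ with affine stabilizers, locally excellent $T$, and functors preserving coherent sheaves. For algebraic $X$ with quasi-affine diagonal they proved full faithfulness. In that case they obtained essential surjectivity for locally noetherian $T$ and functors preserving sheaves of finite type.
* **Derived categories.** For quasi-affine diagonal there are duality theorems for functors on complexes [Bh, BHL, St, MS]. As Hall and Rydh point out, such theorems do not give the abelian statement, because it is not clear how to derive a tensor functor.

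### New results

A *quasi-geometric stack* is an fpqc stack with quasi-affine diagonal that admits an *atlas*, meaning a faithfully flat morphism from an affine scheme.

**Theorem A.** *Every quasi-geometric stack is tensorial.*

This includes all quasi-compact quasi-separated algebraic spaces, all quasi-compact algebraic stacks with quasi-finite separated diagonal, and $BG$ for every flat quasi-affine group scheme $G$ over a ring.

To state the Morita theorem, call a groupoid scheme $\mathcal G=(R\rightrightarrows U)$ *flat quasi-affine* if $R$ and $U$ are quasi-affine and the source and target maps are flat. Flat Hopf algebroids are the case where $R$ and $U$ are affine. The following definitions are those of [EK], in geometric language.

* A *left principal $(\mathcal G,\mathcal G')$-bundle* is a scheme $P$ with commuting actions of $\mathcal G$ and $\mathcal G'$, such that $P\to U'$ is faithfully flat and quasi-compact and $R\times_UP\to P\times_{U'}P$ is an isomorphism.
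* It is a *principal bibundle* if the symmetric conditions also hold.
* A *weak equivalence* is a morphism of groupoids that induces an equivalence on equivariant quasi-coherent sheaves.

**Corollary A′.** *Let $\mathcal G,\mathcal G'$ be flat quasi-affine groupoids. The category of tensor functors $\operatorname{QCoh}\mathcal G\to\operatorname{QCoh}\mathcal G'$ is equivalent to the groupoid of left principal $(\mathcal G,\mathcal G')$-bundles. Moreover, the following are equivalent:*

1. *$\operatorname{QCoh}\mathcal G\simeq\operatorname{QCoh}\mathcal G'$ as symmetric monoidal categories.*
2. *There is a principal $(\mathcal G,\mathcal G')$-bibundle.*
3. *There are weak equivalences $\mathcal G\leftarrow\mathcal G''\to\mathcal G'$ of flat quasi-affine groupoids.*

For algebraic stacks with separated diagonal, the hypothesis of Theorem A is necessary.

**Theorem B.** *Let $X$ be a quasi-compact algebraic stack with quasi-compact separated diagonal. The following are equivalent:*

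1. *The diagonal of $X$ is quasi-affine.*
2. *$X$ is tensorial.*
3. *$\omega_X(T)$ is faithful for every affine scheme $T$.*

By [HR], affine stabilizers suffice for the Morita theorem among excellent stacks. They do not suffice in general.

**Theorem C.** *For every prime $p$ there are two inequivalent quasi-compact algebraic stacks over $\mathbb F_p$ whose symmetric monoidal categories of quasi-coherent sheaves are equivalent. Both have quasi-compact separated diagonal and smooth connected affine stabilizers.*

Section 7 shows that separatedness cannot be omitted from Theorem B. It also shows that tensoriality is not preserved by nilpotent thickenings, which answers a question from the introduction of [HR].

Finally, flatness can be removed from the theorem of [EK]. A ring map $A\to P$ is *pure* if $N\to N\otimes_AP$ is injective for every $A$-module $N$.

**Theorem D.** *For arbitrary commutative Hopf algebroids $(A,H)$ and $(B,K)$, the following are equivalent:*

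1. *Their comodule categories are equivalent as symmetric monoidal categories.*
2. *There is an $(H,K)$-bicomodule algebra $P$, pure over $A$ and over $B$, whose canonical maps $P\otimes_BP\to H\otimes_AP$ and $P\otimes_AP\to P\otimes_BK$ are bijective.*
3. *Both admit weak equivalences to a third commutative Hopf algebroid.*

We work over $\mathbb Z$. The versions over a ground ring $\Bbbk$ follow, since a morphism is defined over $\Bbbk$ exactly when its pullback functor is $\Bbbk$-linear.

## 2. Quasi-affine morphisms

Quasi-affine schemes and morphisms are quasi-compact by definition. Quasi-geometric stacks are closed under finite products, and a stack that is quasi-affine over a quasi-geometric stack is quasi-geometric. Every morphism from an affine scheme to such a stack is quasi-affine. Pushforward along a quasi-affine morphism commutes with filtered colimits and flat base change. Pullback to an atlas is exact and faithful.

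A *tensor category* is a Grothendieck abelian symmetric monoidal category whose product is cocontinuous in each variable. An example is $\operatorname{QCoh}X$, for $X$ quasi-geometric or algebraic. For a tensor category $\mathcal D$, put
$$X[\mathcal D]=\operatorname{Fun}^\otimes(\operatorname{QCoh}X,\mathcal D),$$
and let $X[\mathcal D]^\simeq$ be its maximal subgroupoid.

We use three standard facts.

**(F1)** Let $\mathcal A$ be a commutative algebra in $\mathcal C$. Tensor functors $\operatorname{Mod}_{\mathcal A}(\mathcal C)\to\mathcal D$ are equivalent to pairs $(F,h)$, where $F:\mathcal C\to\mathcal D$ is a tensor functor and $h:F\mathcal A\to\mathbf 1$ is an algebra map. A morphism $(F,h)\to(F',h')$ is a monoidal transformation $\gamma$ with $h'\gamma_{\mathcal A}=h$. This holds for all cocomplete symmetric monoidal categories with cocontinuous product, abelian or not [Br1, Proposition 5.3.1]. In particular, $(\operatorname{Spec}A)[\operatorname{Mod}_B]$ is equivalent to the set $\operatorname{Hom}(A,B)$.

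**(F2)** Suppose $\ell:\mathcal C\to\mathcal C'$ has a fully faithful right adjoint. Then cocontinuous functors out of $\mathcal C'$ are equivalent to cocontinuous functors out of $\mathcal C$ that invert every morphism inverted by $\ell$. If $\ell$ is a tensor functor, the same holds for tensor functors.

**(F3)** Locally presentable additive categories have a tensor product, which classifies functors cocontinuous in each variable. The tensor product of two such categories with cocontinuous symmetric monoidal structures is their coproduct as symmetric monoidal categories with tensor functors [Lu2, §4.8.1 and Proposition 3.2.4.7].

The next lemma will take the place of approximation by subsheaves of finite type.

**Lemma 2.1.** *Let $u:\operatorname{Spec}A\to X$ be an atlas of a quasi-geometric stack, and let $M\in\operatorname{QCoh}X$. For a submodule $N\subset u^*M$, put*
$$N^\flat=\ker\bigl(M\to u_*(u^*M/N)\bigr).$$
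*Then $N^\flat$ is the largest quasi-coherent subsheaf of $M$ whose pullback lies in $N$. The operation $N\mapsto N^\flat$ preserves directed unions, and $(u^*M')^\flat=M'$ for every quasi-coherent $M'\subset M$.*

*Proof.* The first assertion is adjunction. The second holds because $u_*$ commutes with filtered colimits and these are exact. The third follows from the first, since $u^*$ is exact and faithful. ∎

Let $Y$ be quasi-geometric, with atlas $w:\operatorname{Spec}P\to Y$. For a quasi-coherent ideal $J\subset\mathcal O_Y$, let $Y_J$ be the open substack on which $J$ is the unit ideal. Call $J$ *admissible* if there is a finitely generated ideal $I\subset P$ with
$$w^*J\subset I\subset\sqrt{w^*J}.$$
The following lemma adapts the tensor localizations of [BC, HR, Br2].

**Lemma 2.2.**

(a) *If $J$ is admissible, then $j:Y_J\to Y$ is quasi-compact and $Y_J[\mathcal D]\to Y[\mathcal D]$ is fully faithful. Its essential image consists of the $F$ with $F(\mathcal O_Y/J)=0$.*

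(b) *Every quasi-compact open immersion $V\to Y$ has the form $Y_J\to Y$ with $J$ admissible.*

*Proof.* (a) We have $w^{-1}(Y_J)=D(I)$. So $j$ is quasi-compact and $j_*$ is fully faithful. Clearly $j^*(\mathcal O_Y/J)=0$. By (F2), it remains to show that a tensor functor $F$ killing $\mathcal O_Y/J$ inverts every morphism inverted by $j^*$. Since $j^*$ is exact, we may treat epimorphisms and monomorphisms separately.

Suppose $j^*K=0$. As $I$ is finitely generated, $w^*K$ is the union of its submodules annihilated by the powers $I^n$. By Lemma 2.1, $K$ is an increasing union of subsheaves $K_n$ with $J^nK_n=0$. The functor $F$ kills every $\mathcal O_Y/J$-module. By right exactness it kills each $K_n$, and hence it kills $K$. This settles epimorphisms.

For a monomorphism $M\subset N$, the same filtration of $N/M$ reduces us to the case $JN\subset M$. The map $e:F(J)\to\mathbf 1$ is an epimorphism. It satisfies $e\otimes1=1\otimes e$, because the two maps $J\otimes J\to J$ agree. If $i:K\to F(J)$ is the kernel of $e$, then
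$$i\circ(1_K\otimes e)=(1\otimes e)(i\otimes 1)=(e\otimes1)(i\otimes1)=0.$$
Since $1_K\otimes e$ is an epimorphism, $i=0$. Thus $e$ is invertible. In the sequence
$$J\otimes M\to J\otimes N\to M\to N,$$
$F$ therefore inverts both composites of two consecutive arrows. So it inverts all three arrows.

(b) Choose a finitely generated $I$ with $w^{-1}V=D(I)$, and put $J=I^\flat$. Then $w^*J\subset I$. The sheaf $w_*(P/I)$ vanishes on $V$, so $J|_V=\mathcal O_V$. Hence $I\subset\sqrt{w^*J}$ and $V=Y_J$. ∎

**Lemma 2.3.** *Let $q:V\to Y$ be quasi-affine and put $\mathcal A=q_*\mathcal O_V$. There is a quasi-coherent ideal $J\subset\mathcal A$, equal to $\mathcal A$ if $q$ is affine, with the following properties.*

(a) *$V[\mathcal D]$ is the category of pairs $(F,h)$, where $F\in Y[\mathcal D]$ and $h:F\mathcal A\to\mathbf 1$ is an algebra map such that $FJ\to\mathbf 1$ is an epimorphism. Morphisms are as in (F1).*

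(b) *For $y:\operatorname{Spec}B\to Y$, pullback identifies the lifts of $y$ to $V$ with the maps $h$ as in (a) for $F=y^*$.*

*Proof.* The map $V\to\operatorname{Spec}_Y\mathcal A$ is a quasi-compact open immersion. Choose $J$ by Lemma 2.2(b). Then (a) follows from Lemma 2.2(a) and (F1). Assertion (b) is the functor of points of $(\operatorname{Spec}_Y\mathcal A)_J$. ∎

## 3. Products

The following is a special case of [St, Theorem 1.0.6(3)]. We give a direct proof, which also yields a variant needed in Section 7.

**Proposition 3.1.** *For quasi-geometric $X$ and $Y$, restriction along the projections is an equivalence*
$$(X\times Y)[\mathcal D]^\simeq\simeq X[\mathcal D]^\simeq\times Y[\mathcal D]^\simeq.$$
*External products generate $\operatorname{QCoh}(X\times Y)$ under colimits.*

*Proof.* Put $\mathcal C=\operatorname{QCoh}X$. By (F3), it suffices to show that the external product identifies $\operatorname{QCoh}(X\times Y)$ with $\mathcal C\otimes\operatorname{QCoh}Y$.

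Choose a generator $Q$ of $\operatorname{QCoh}Y$, and let $\Lambda=\operatorname{End}Q$. By the Gabriel–Popescu theorem, the functor
$$\ell=-\otimes_\Lambda Q:\operatorname{Mod}_\Lambda\to\operatorname{QCoh}Y$$
is exact and has a fully faithful right adjoint.

The category $\mathcal C\otimes\operatorname{Mod}_\Lambda$ is the category $\mathcal C_\Lambda$ of right $\Lambda$-module objects in $\mathcal C$. Indeed, a cocontinuous functor out of either is a cocontinuous functor out of $\mathcal C$ with a left $\Lambda$-action. Let
$$\ell_X:\mathcal C_\Lambda\to\operatorname{QCoh}(X\times Y),\qquad M\mapsto M\boxtimes_\Lambda Q.$$
Then $\ell_X(E\otimes_{\mathbb Z}N)=E\boxtimes\ell N$ for $E\in\mathcal C$ and $N\in\operatorname{Mod}_\Lambda$. The functor $\ell_X$ commutes with pullback in $X$. Hence its right adjoint $r_X$ commutes with pushforward in $X$.

*Step 1: $\ell_X$ is exact and $r_X$ is fully faithful.* If $X=\operatorname{Spec}A$, the adjunction is obtained from that of $\ell$ by passing to $A$-module objects, so both claims hold. In general, exactness can be checked on an atlas $u:U\to X$.

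The base change map $\ell_Xu_*\to(u\times1)_*\ell_U$ is invertible. To see this, pull back to $U$, which replaces $u$ by a morphism $R\to U$ with $R$ quasi-affine. Pushforward from $R$ is the kernel of a map between finite sums of pushforwards from affine opens. Now use that $\ell_U$ is exact and that the assertion is clear for morphisms of affine schemes.

It follows that the counit $\ell_Xr_X\to\mathrm{id}$ is invertible on all sheaves of the form $(u\times1)_*N$. Every sheaf on $X\times Y$ embeds in such a sheaf, and so is the kernel of a map between two of them. As $\ell_Xr_X$ is left exact, the counit is invertible.

*Step 2: the kernel of $\ell_X$.* Let $\tau$ be the set of right ideals $\mathfrak a\subset\Lambda$ with $\ell(\Lambda/\mathfrak a)=0$. It is closed under finite intersections, because $\ell$ is exact. We claim:

> If $K\ne0$ and $\ell_XK=0$, then $K$ has a nonzero subobject $E_0$ in $\mathcal C$ annihilated by some $\mathfrak a\in\tau$.

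Indeed, $\ell(u^*K)=0$, so the annihilator of every element of $u^*K$ lies in $\tau$. Thus $u^*K$ is the directed union of the $\mathcal O_U$-submodules $\{m:m\mathfrak a=0\}$ for $\mathfrak a\in\tau$. The claim follows from Lemma 2.1.

*Step 3: the universal property.* Let $\Sigma$ be the class of morphisms $E\otimes\varphi$ with $E\in\mathcal C$ and $\ell\varphi$ invertible. By (F2), we must show that a cocontinuous functor from $\mathcal C_\Lambda$ to a locally presentable category that inverts $\Sigma$ also inverts everything inverted by $\ell_X$. The right adjoint of such a functor takes values in $\Sigma$-local objects. It therefore suffices to show that the unit $\eta:M\to M'=r_X\ell_XM$ is invertible when $M$ is $\Sigma$-local.

The object $M'$ is also $\Sigma$-local, and $\ell_X$ kills the kernel and cokernel of $\eta$. For $N\in\{M,M'\}$ and $\mathfrak a\in\tau$, the restriction map
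$$\operatorname{Hom}_{\mathcal C}(E,N)=\operatorname{Hom}_{\mathcal C_\Lambda}(E\otimes\Lambda,N)\longrightarrow\operatorname{Hom}_{\mathcal C_\Lambda}(E\otimes\mathfrak a,N)$$
is bijective. Injectivity for $M$, together with Step 2, gives $\ker\eta=0$.

Suppose $\operatorname{coker}\eta\neq0$. Choose $E_0\subset\operatorname{coker}\eta$ and $\mathfrak a$ by Step 2, and let $E\subset M'$ be the preimage of $E_0$. The map $E\otimes\mathfrak a\to M'$ lands in $M$, so it comes from a map $f:E\to M$. By injectivity for $M'$, the composite $\eta f$ is the inclusion of $E$. Hence $E_0=0$, a contradiction. ∎

**Remark 3.2.** The proof never uses the diagonal of $Y$. It applies unchanged when $X$ is a quasi-geometric algebraic stack and $Y$ is any algebraic stack.

## 4. Proof of Theorem A

As in [St], we combine the product formula with the diagonal. We use them to construct the graph of a tensor functor. The main difficulty is that this graph is not obviously quasi-compact.

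**Step 1: isomorphisms.** Let $(\mathcal A,J)$ be given by Lemma 2.3 for the diagonal $\Delta:X\to X\times X$. For $F_1,F_2\in X[\mathcal D]$, write $F_1\boxtimes F_2$ for the corresponding object of $(X\times X)[\mathcal D]$.

Under Proposition 3.1, $\Delta$ induces the diagonal of the groupoid $X[\mathcal D]^\simeq$. Computing its fibre over $(F_1,F_2)$ by Lemma 2.3(a) gives a natural bijection
$$\operatorname{Isom}^\otimes(F_1,F_2)\cong\left\{\begin{array}{c}\text{algebra maps }h:(F_1\boxtimes F_2)\mathcal A\to\mathbf 1\\ \text{with }(F_1\boxtimes F_2)J\to\mathbf 1\text{ an epimorphism}\end{array}\right\}.\tag{1}$$
Take $F_i=x_i^*$ with $x_i\in X(B)$. By Lemma 2.3(b), the right side is the set of lifts of $(x_1,x_2)$ along $\Delta$, which is $\operatorname{Isom}(x_1,x_2)$. Thus $X(B)\to X[\operatorname{Mod}_B]^\simeq$ is fully faithful.

**Step 2: the graph of a tensor functor.** Let $T=\operatorname{Spec}B$ and $F\in X[\operatorname{Mod}_B]$. Proposition 3.1 gives a tensor functor
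$$\Phi:\operatorname{QCoh}(X\times X)\to\operatorname{QCoh}(T\times X)$$
with $\Phi\,\mathrm{pr}_1^*\cong\mathrm{pr}_T^*F$ and $\Phi\,\mathrm{pr}_2^*\cong\mathrm{pr}_X^*$. Put
$$Y=\operatorname{Spec}_{T\times X}\Phi(\mathcal A),$$
with projections $a:Y\to T$ and $b:Y\to X$. This stack is quasi-geometric. Let $\mathcal I\subset\mathcal O_Y$ be the image of $\Phi(J)$. Let $Y^\circ[\mathcal D]\subset Y[\mathcal D]^\simeq$ be the full subgroupoid of those $\Psi$ with $\Psi(\mathcal O_Y/\mathcal I)=0$.

By (F1) and Proposition 3.1, an object $\Psi$ of $Y[\mathcal D]^\simeq$ consists of the functors $\beta=\Psi a^*$ and $F_2=\Psi b^*$, together with an algebra map $h:(\beta F\boxtimes F_2)\mathcal A\to\mathbf 1$. The object $\Psi(\mathcal O_Y/\mathcal I)$ is the cokernel of $(\beta F\boxtimes F_2)J\to\mathbf 1$. By (1), $Y^\circ[\mathcal D]$ is therefore the groupoid of triples $(\beta,F_2,\theta)$, where $\theta:\beta F\to F_2$ is an isomorphism. Consequently
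$$\Psi\mapsto\Psi a^*\ \text{ is an equivalence }\ Y^\circ[\mathcal D]\to T[\mathcal D]^\simeq,\qquad\text{and}\quad\Psi b^*\cong\Psi a^*F.\tag{2}$$

Choose $L\in Y^\circ[\operatorname{Mod}_B]$ with $La^*\cong\mathrm{id}$. For $\Psi\in Y^\circ[\mathcal D]$, the functor $\Psi a^*L$ also lies in $Y^\circ[\mathcal D]$, and it has the same image as $\Psi$ under the equivalence (2). Hence
$$\Psi\cong\Psi a^*L\qquad\text{for all }\Psi\in Y^\circ[\mathcal D].\tag{3}$$

**Step 3: the graph is quasi-compact.** Choose an atlas $w:\operatorname{Spec}P\to Y$. By Lemma 2.1, $\mathcal I$ is the directed union of the ideals $I^\flat$, where $I$ runs over the finitely generated ideals contained in $w^*\mathcal I$. So
$$\operatorname*{colim}_I L(\mathcal O_Y/I^\flat)=L(\mathcal O_Y/\mathcal I)=0.$$
This is a filtered colimit of unital rings, so one of its terms is zero. Fix such an $I$ and put $J'=I^\flat$.

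For $f\in w^*\mathcal I$, pullback along $\operatorname{Spec}P_f\to Y$ lies in $Y^\circ[\operatorname{Mod}_{P_f}]$. By (3), it kills $\mathcal O_Y/J'$. Therefore
$$w^*J'\subset I\subset w^*\mathcal I\subset\sqrt{w^*J'}.$$
Thus $J'$ is admissible, and $V:=Y_{J'}=Y_{\mathcal I}$ is a quasi-compact open substack. Write $j:V\to Y$ for the inclusion.

**Step 4: essential surjectivity.** Since $L(\mathcal O_Y/J')=0$, Lemma 2.2 gives a tensor functor $L'$ with $L\cong L'j^*$. Then $L'(aj)^*\cong\mathrm{id}$. Applying (3) to $\Psi=j^*$ gives $j^*\cong(aj)^*L'j^*$. Precomposing with $j_*$ gives $(aj)^*L'\cong\mathrm{id}$. Hence
$$(aj)^*:\operatorname{Mod}_B\to\operatorname{QCoh}V$$
is an equivalence.

Choose an atlas $c:\operatorname{Spec}B'\to V$. The functor $(ajc)^*$ is exact and faithful, so $B\to B'$ is faithfully flat. By (2) with $\Psi=(jc)^*$,
$$B'\otimes_BF(-)\cong(bjc)^*.$$
Thus $F$ comes from a point of $X$ fpqc-locally on $T$. Both $X$ and $B\mapsto X[\operatorname{Mod}_B]^\simeq$ are fpqc stacks, and the map between them is fully faithful by Step 1. So $F$ comes from a point of $X(B)$.

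**Step 5: all monoidal transformations are invertible.** This step follows the method used in [HR] for algebraic stacks.

We first show that every $x:\operatorname{Spec}k\to X$ with $k$ a field is affine. Let $u:U\to X$ be an atlas, and embed $U$ as a quasi-compact open substack of $\bar U=\operatorname{Spec}_X u_*\mathcal O_U$. Let $j':U_k\to\bar U_k$ be the base change of this embedding along $x$.

The functor $x_*$ is exact, since exact sequences of vector spaces split. As $\bar U\to X$ is affine, pushforward along $\bar U_k\to\bar U$ is exact too. Any epimorphism $N\to N'$ on $U_k$ extends to the epimorphism from $j'_*N$ onto its image in $j'_*N'$. Pushing forward to $\bar U$ and restricting to $U$ shows that $\Gamma(U_k,-)$ is exact on quasi-coherent sheaves. By Serre's criterion $U_k$ is affine. Hence $x$ is affine.

Now let $x,y\in X(B)$, and let $\gamma:x^*\to y^*$ be a monoidal transformation. Suppose $y$ lifts along some $q:\operatorname{Spec}A'\to X$. Let $(\mathcal A_q,J_q)$ be as in Lemma 2.3, and let $h:y^*\mathcal A_q\to B$ describe the lift. If the composite
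$$x^*J_q\xrightarrow{\gamma}y^*J_q\longrightarrow B\tag{4}$$
is surjective, then $\gamma$ is a morphism $(x^*,h\gamma)\to(y^*,h)$ in $(\operatorname{Spec}A')[\operatorname{Mod}_B]$. This category is a groupoid by (F1), so $\gamma$ is invertible.

If $B$ is a field, take $q=y$. Then $J_q=\mathcal A_q$, and (4) is surjective because it is an algebra map.

For general $B$, we may make a faithfully flat extension and take $q=u$. By the field case, $\gamma$ is invertible modulo every maximal ideal. So the image of (4) lies in no maximal ideal, and (4) is surjective. This proves Theorem A. ∎

**Proof of Corollary A′.** Let $X$ and $X'$ be the fpqc quotient stacks of $\mathcal G$ and $\mathcal G'$. By fpqc descent for quasi-affine morphisms, they are quasi-geometric, and $U\to X$ and $U'\to X'$ are quasi-affine and faithfully flat. Their quasi-coherent sheaves are the equivariant sheaves of the groupoids.

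By the description of a quotient stack in terms of torsors, $f\mapsto P=U\times_XU'$ identifies morphisms $f:X'\to X$ with left principal bundles. Equivalences correspond to principal bibundles. Theorem A now gives the first assertion and the equivalence of conditions 1 and 2.

Given a principal bibundle $P$, identify $X'$ with $X$. Then $\mathcal G''=(P\times_XP\rightrightarrows P)$ is flat quasi-affine and has quotient stack $X$. Its projections to $\mathcal G$ and $\mathcal G'$ are weak equivalences, which gives condition 3. Finally, condition 3 implies condition 1 by definition. ∎

## 5. Proof of Theorem B

The idea is that an infinitesimal automorphism with coefficients in an injective module acts on sheaves only through its action on global functions.

Let $R$ be an algebraic space over a ring $A$. Let $r:\operatorname{Spec}C\to R$ be a morphism, and let $E$ be a $C$-module. Write $C[E]=C\oplus E$ for the trivial square-zero extension. Linear maps $\delta:r^*\Omega_{R/A}\to E$ correspond bijectively to $A$-morphisms $r_\delta:\operatorname{Spec}C[E]\to R$ extending $r$. On functions, $r_\delta^*f=r^*f+\delta(df)$.

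**Lemma 5.1.** *Suppose that $R$ is quasi-compact and quasi-separated, that $E$ is injective as an $A$-module, and that $\delta(df)=0$ for all $f\in\Gamma(R,\mathcal O_R)$. Then for every $A$-module $M$ and every $\sigma\in\Gamma(R,M\otimes_A\mathcal O_R)$,*
$$r_\delta^*\sigma=r_0^*\sigma\quad\text{in }M\otimes_AC[E].$$

*Proof.* The difference $r_\delta^*-r_0^*$ is a map
$$\partial_M:\Gamma(R,M\otimes_A\mathcal O_R)\to M\otimes_AE,$$
natural in $M$. Both sides commute with filtered colimits, so we may assume that $M$ is finitely presented. Then the natural map
$$M\otimes_AE\to\operatorname{Hom}_A(\operatorname{Hom}_A(M,A),E)$$
is bijective. Indeed, both sides are right exact in $M$, because $E$ is injective, and they agree on finite free modules.

It therefore suffices to check that $(\lambda\otimes1)\partial_M\sigma=0$ for each $\lambda:M\to A$. By naturality, this element equals $\partial_A(\lambda\sigma)=\delta(d(\lambda\sigma))=0$. ∎

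*Proof of Theorem B.* An algebraic stack with quasi-affine diagonal is an fpqc stack [LMB, Corollaire 10.7]. So condition 1 implies condition 2 by Theorem A. Condition 2 clearly implies condition 3.

Assume condition 3. Choose a smooth atlas $u:U=\operatorname{Spec}A\to X$. Put $R=U\times_XU$, with projections $s$ and $t$, and regard $R$ as an $A$-space through $t$. It is separated, quasi-compact and smooth over $A$. Put $H=\Gamma(R,\mathcal O_R)$.

We claim that $\Omega_{R/H}=0$. Otherwise, choose an étale map $r:\operatorname{Spec}C\to R$ with $\Omega_{C/H}\ne0$, and embed $\Omega_{C/H}$ in an injective $C$-module $E$. Since $C$ is flat over $A$, the module $E$ is also injective over $A$. The map
$$\delta:\Omega_{C/A}\twoheadrightarrow\Omega_{C/H}\hookrightarrow E$$
is nonzero and kills $df$ for all $f\in H$.

Thus $r_0$ and $r_\delta$ are distinct points of $R(C[E])$ with the same image in $\operatorname{Spec}H$. Since $s$ and $t$ factor through $\operatorname{Spec}H$, they are distinct isomorphisms between the same two objects of $X(C[E])$.

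Let $\mathcal M\in\operatorname{QCoh}X$. Put $M=u^*\mathcal M$, with descent isomorphism $\alpha:s^*M\to t^*M$. A point $\rho$ of $R$ acts on the pullbacks of $\mathcal M$ by $m\otimes1\mapsto\rho^*(\alpha(s^*m))$. By Lemma 5.1, $r_0$ and $r_\delta$ act in the same way. This contradicts condition 3 and proves the claim.

The morphism $R\to\operatorname{Spec}H$ is therefore unramified, separated and of finite type. In particular it is quasi-finite. By Zariski's main theorem, a separated quasi-finite morphism of algebraic spaces is quasi-affine [LMB, Théorème A.2]. So $R$ is a quasi-affine scheme. Hence $R\to U\times U$ is quasi-affine, and by descent so is the diagonal of $X$. ∎

## 6. Proof of Theorem C

We find a group with nonzero elements that act trivially on all representations. We then twist its classifying stack by such an element. The group is modelled on Raynaud's quotients of $\mathbb G_a^2$ by étale subgroups [Ra, Chapter X].

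**The group.** Put $k=\mathbb F_p$, $A_0=k[a,b]$ and $S=\operatorname{Spec}A_0$. Let $N$ be the open subgroup of the constant group $(\mathbb Z/p)_S$ obtained by deleting the nonzero sections over $V(ab)$. Give $\mathbb G_{a,S}^2$ the coordinates $x,y$, and define a homomorphism
$$N\to\mathbb G_{a,S}^2,\qquad i\mapsto i\cdot(b/a^2,\ a/b^2).$$
On the component $i\ne0$, the function $xy$ pulls back to $i^2/(ab)$. So each component maps by a closed immersion. The images of the components are disjoint, so $N$ is a closed étale subgroup.

The quotient $G=\mathbb G_{a,S}^2/N$ is thus a smooth separated commutative group algebraic space of finite type over $S$, and $\mathbb G_{a,S}^2\to G$ is étale. The fibres of $G$ are quotients of $\mathbb G_a^2$ by finite groups, so they are smooth, connected and affine.

**Lemma 6.1.** *If $f\in k[a,b,x,y]$ is the pullback of a function on $G$, then the monomial $x$ has coefficient zero in $f$.*

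*Proof.* The polynomial $f$ is invariant under translation by $(b/a^2,a/b^2)$. This translation preserves the $\mathbb Z^2$-grading
$$\deg a=(1,0),\quad\deg b=(0,1),\quad\deg x=(-2,1),\quad\deg y=(1,-2).$$
So we may assume that $f$ is homogeneous of degree $(-2,1)$.

A monomial $a^ib^jx^my^n$ of this degree satisfies $2m=i+n+2$ and $j+m=2n+1$. Hence $m\ge1$, and if $n=0$ the monomial is $x$. Thus $f=cx+xyf_1$ with $c\in k$. Invariance gives
$$cb/a^2=f(b/a^2,\,0)=f(0,\,-a/b^2)=0.\qquad∎$$

Let $E$ be an injective hull of the $A_0$-module $k=A_0/(a,b)$, and let $\varepsilon\in E$ be the image of $1$. Put $A=A_0[E]$.

**Lemma 6.2.** *For every $A$-algebra $A'$ and every $c\in A'$, the image of $(c\varepsilon,0)$ in $G(A')$ acts trivially on every representation of $G_{A'}$.*

*Proof.* Let $M$ be a representation. Its restriction to $\mathbb G_a^2$ has a coaction $m\mapsto\sum D_{ij}(m)x^iy^j$. The element $(c\varepsilon,0)$ acts as $1+c\varepsilon D_{10}$.

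Apply Lemma 5.1 over $A_0$ to the zero section of $G$, with $\delta(dx)=\varepsilon$ and $\delta(dy)=0$. Its hypothesis holds by Lemma 6.1, because $a\varepsilon=b\varepsilon=0$. Take for $\sigma$ the section of $M\otimes_{A_0}\mathcal O_G$ given by the action on an element $m$. We obtain $D_{10}(m)\otimes\varepsilon=0$ in $M\otimes_{A_0}A$. Applying the multiplication map $M\otimes_{A_0}A\to M$ gives $\varepsilon D_{10}(m)=0$. ∎

**The two stacks.** Let
$$Z=\operatorname{Spec}A[z_1,z_2,z_3]\setminus V(z_1,z_2,z_3),$$
covered by the affine opens $Z_i=D(z_i)$. Let $g=(g_{ijl})$ be the alternating Čech 2-cocycle with values in $G$ for which $g_{123}$ is the image of
$$\bigl(\varepsilon/(z_1z_2z_3),\ 0\bigr).$$
Put $U=\coprod_iZ_i$ and $R=\coprod_{i,j}G\times_SZ_{ij}$. We define two smooth groupoids $R\rightrightarrows U$. The composite of arrows $h:i\to j$ and $h':j\to l$ is $h+h'$ in the first, and $h+h'+g_{ijl}$ in the second.

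Let $X$ and $X'$ be the associated algebraic stacks. Then $X=BG\times_SZ$, and $X'$ is the $G$-gerbe over $Z$ defined by $g$. Both are quasi-compact with quasi-compact separated diagonal. Their stabilizers are fibres of $G$.

**Their tensor categories agree.** A quasi-coherent sheaf on either stack consists of representations $M_i$ of $G$ over $Z_i$ and equivariant isomorphisms $\varphi_{ij}$ over $Z_{ij}$. The gluing conditions are
$$\varphi_{jl}\varphi_{ij}=\varphi_{il}\ \text{ for }X,\qquad \varphi_{jl}\varphi_{ij}=g_{ijl}\,\varphi_{il}\ \text{ for }X'.$$
By Lemma 6.2 these conditions coincide. Morphisms and tensor products have the same description in both cases. Hence $\operatorname{QCoh}X\simeq\operatorname{QCoh}X'$ as symmetric monoidal categories.

**The stacks are inequivalent.** For both stacks, $Z$ is the fppf sheaf of isomorphism classes of objects. Since $X\to Z$ has a section, it suffices to show that $X'\to Z$ has none. As $G$ is smooth, $X'$ restricts to a $G$-gerbe on the small étale site of $Z$. We must therefore show that $[g]\ne0$ in $H^2_{\text{ét}}(Z,G)$.

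The scheme $Z$ is a split square-zero thickening of $Z_0=Z\otimes_AA_0$, with ideal $\mathcal E=E\otimes_{A_0}\mathcal O_{Z_0}$. On their common small étale site, this gives a decomposition
$$G|_Z\cong G|_{Z_0}\oplus\mathcal E\oplus\mathcal E.$$
The component of $[g]$ in the first copy of $H^2_{\text{ét}}(Z_0,\mathcal E)$ is the class of $\varepsilon/(z_1z_2z_3)$. Since $\mathcal E$ is quasi-coherent, the affine cover computes its cohomology:
$$H^2_{\text{ét}}(Z_0,\mathcal E)=\bigoplus_{n_1,n_2,n_3\ge1}E\,z_1^{-n_1}z_2^{-n_2}z_3^{-n_3}.$$
The class is nonzero. This proves Theorem C. ∎

## 7. Non-separated diagonals and nilpotent thickenings

We do not classify the tensorial stacks with non-separated diagonal. The following two examples show that they behave differently.

Let $k=\mathbb F_2$. Let $N\subset(\mathbb Z/2)_{k[t]}$ be the complement of the nonzero point over $t=0$. Put $K=(\mathbb Z/2)/N$. This étale group scheme is the affine line with doubled origin.

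**Proposition 7.1.** *The stack $BK$ is tensorial, although its diagonal is not separated.*

*Proof.* The category $\mathcal C=\operatorname{QCoh}BK$ consists of the $k[t]$-modules $M$ with an involution that is trivial on $M[1/t]$. Its subcategory $\mathcal C_n$ of objects killed by $t^n$ is the category of sheaves on $B(\mathbb Z/2)_{k[t]/t^n}$.

A tensor functor $F:\mathcal C\to\operatorname{Mod}_B$ determines a ring map $k[t]\to B$. Functors related by a monoidal transformation determine the same map, so we fix it. On modules with trivial involution, $F$ is canonically $-\otimes_{k[t]}B$.

On the small étale site of $B$, the sheaf $K$ is the pushforward of $\mathbb Z/2$ from $V(t)$. Hence $BK(B)\to BK(B/t^n)$ is an equivalence for every $n\geq 1$. By Theorem A, $BK(B)$ is therefore the category of compatible systems of $k[t]$-linear tensor functors $\mathcal C_n\to\operatorname{Mod}_{B/t^n}$.

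It remains to prove the following. For $x\in BK(B)$, a compatible system of monoidal isomorphisms $F|_{\mathcal C_n}\to x^*|_{\mathcal C_n}$ extends uniquely to a monoidal transformation $F\to x^*$, and this extension is invertible. By descent we may assume that $x^*M=M\otimes_{k[t]}B$. By passage to filtered colimits, it suffices to treat finitely generated $M$.

Let $M_{\rm tor}$ be the $t$-power torsion of $M$, and put $\bar M=M/M_{\rm tor}$. The involution on $\bar M$ is trivial. As a $k[t]$-module, $M\cong M_{\rm tor}\oplus\bar M$. Thus for large $n$,
$$x^*M=x^*\bar M\times_{x^*(\bar M/t^n)}x^*(M/t^n).$$
So there is a unique map $FM\to x^*M$ compatible with the given maps for $\bar M$ and for the $M/t^n$. Uniqueness makes it natural and monoidal. It is invertible by comparison of the exact sequences
$$FM_{\rm tor}\to FM\to F\bar M\to0,\qquad 0\to x^*M_{\rm tor}\to x^*M\to x^*\bar M\to0.\qquad∎$$

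Hall and Rydh ask whether, for a nilpotent closed immersion $X_0\to X$, the functor $\omega_X(T)$ is an equivalence whenever $\omega_{X_0}(T)$ is. The answer is no.

**Proposition 7.2.** *There is a square-zero closed immersion $X_0\to X$ of algebraic stacks of finite type over $\mathbb F_2$, with affine stabilizers, such that $X_0$ is tensorial and $X$ is not.*

*Proof.* Put $A=k[t,\eta]/(\eta^2)$. Map $N_A$ to $(\mathbb G_a\times\mathbb Z/2)_A$ by sending the nonzero section to $(\eta/t,1)$. This is a monomorphism of groups. Let $G'$ be the quotient, and put $X=BG'$.

Modulo $\eta$ we obtain $X_0=B\mathbb G_a\times BK$. This stack is tensorial by Theorem A, Proposition 7.1 and Remark 3.2. Here monoidal transformations are invertible because external products generate.

A function on $G'$ is a pair $f_0,f_1\in A[x]$ with $f_0(x)=f_1(x+\eta/t)$. Equivalently, $t(f_0-f_1)=\eta f_1'$. Reducing modulo $\eta$ gives $f_0\equiv f_1 \pmod\eta$. Reducing modulo $t$ gives $f_1'\in(t,\eta)$. Hence $f_0'\in(t,\eta)$.

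Let $E$ be an injective hull of $A/(t,\eta)$, and let $\varepsilon$ be the image of $1$. By Lemma 5.1, the nonzero element $(\varepsilon,0)\in G'(A[E])$ acts trivially on $M\otimes_AA[E]$ for every representation $M$. So $\omega_X(\operatorname{Spec}A[E])$ is not faithful. ∎

## 8. Proof of Theorem D

Let $\mathcal C$ be the category of $H$-comodules. It need not be abelian. It is cocomplete and symmetric monoidal, and the forgetful functor $u^*:\mathcal C\to\operatorname{Mod}_A$ is a faithful tensor functor. For a ring $C$, let $\mathcal X(C)$ be the groupoid of tensor functors $\mathcal C\to\operatorname{Mod}_C$. Then $u^*$ defines a map $\operatorname{Spec}A\to\mathcal X$.

Regard $H$ as a commutative algebra in $\mathcal C$. An $H$-module in $\mathcal C$ is a sheaf on $\operatorname{Spec}H$ that is equivariant for the translation action. This is a descent datum for one of the projections $\operatorname{Spec}H\to\operatorname{Spec}A$, and that projection has a section given by the counit. Hence base change along the counit is a symmetric monoidal equivalence
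$$\operatorname{Mod}_H(\mathcal C)\simeq\operatorname{Mod}_A,\tag{5}$$
which carries the functor $-\otimes H$ to $u^*$. This is the fundamental theorem of Hopf modules, and it needs no flatness.

By (5) and (F1), for each $F\in\mathcal X(C)$ we have
$$\operatorname{Spec}C\times_{\mathcal X}\operatorname{Spec}A\cong\operatorname{Spec}F(H).\tag{6}$$
In particular $\operatorname{Spec}A\times_{\mathcal X}\operatorname{Spec}A\cong\operatorname{Spec}H$. By the counit axiom, an arrow of the groupoid corresponds here to the isomorphism by which it acts on comodules. So this identification is an isomorphism of groupoids.

**Condition 1 implies condition 2.** Identify the category of $K$-comodules with $\mathcal C$. This gives a map $\operatorname{Spec}B\to\mathcal X$ and an algebra $K\in\mathcal C$, for which the analogues of (5) and (6) hold. Hence
$$\operatorname{Spec}A\times_{\mathcal X}\operatorname{Spec}B=\operatorname{Spec}P,\qquad P=u^*K.$$
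The points of this fibre product are isomorphisms between tensor functors. The two groupoids act on it by composition, and the actions commute. Both canonical maps are bijective, since two isomorphisms with the same source, or the same target, differ by a unique isomorphism.

It remains to prove purity. By (5) for $K$, the functor $-\otimes K:\mathcal C\to\operatorname{Mod}_K(\mathcal C)$ is faithful. So the unit $M\to M\otimes K$ is a monomorphism in $\mathcal C$ for every $M$. If $M$ is an $H$-module, the unit is $H$-linear, and so it is a monomorphism in $\operatorname{Mod}_H(\mathcal C)$. Under (5), this says that $N\to N\otimes_AP$ is injective for every $A$-module $N$. By symmetry, $B\to P$ is pure as well.

**Condition 2 implies condition 3.** Form the two-sided translation Hopf algebroid $(P,H\otimes_AP\otimes_BK)$, as in [EK]. It receives morphisms from $(A,H)$ and $(B,K)$. Bijectivity of the canonical maps says that the corresponding functors between groupoids of points are fully faithful. Purity implies that every object lifts after a pure extension of rings.

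Pure maps are stable under base change and composition. By the theorem of Olivier and Joyal–Tierney, they are effective descent morphisms for modules; see [Me]. Thus the three groupoids have the same associated stack for the pure topology, and modules form a stack for that topology. Comodules are morphisms from the groupoid to the stack of modules, so both morphisms of Hopf algebroids are weak equivalences.

**Condition 3 implies condition 1** because induction functors are symmetric monoidal. ∎

Purity cannot be replaced by faithful flatness in Theorem D. For $B=\mathbb Z\times\mathbb F_2$, the Hopf algebroids $(\mathbb Z,\mathbb Z)$ and $(B,B\otimes B)$ are Morita equivalent, since $\mathbb Z\to B$ has a retraction. But no faithfully flat $B$-algebra is flat over $\mathbb Z$.
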